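# Explicit Linear Balancing Sets of Dimension $(3/2+o(1))\log n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *linear balancing set* is a binary linear code of even length $n$ in which every coset contains a word of weight exactly $n/2$. Mazumdar, Roth, and Vontobel showed by a probabilistic argument that such codes exist with dimension about $\frac32\log n$, and that recognizing them is NP-hard. We give an explicit construction of dimension $(\frac32+o(1))\log n$, which matches their bound to first order. Each entry of the generator matrix is computable in polylogarithmic time, and every word can be balanced deterministically in time $n^{1+o(1)}$. The main ingredient is a linear space of only $n^{1+o(1)}$ masks under which the partial sums of any fixed word have almost exactly their expected energy. Its analysis uses the polynomial method for finite-field Kakeya sets. We also extend the construction to almost balancing sets.

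**Index Terms.** Balanced codes, linear balancing sets, explicit constructions, Kakeya sets, Walsh transform.

## I. Introduction

A *balancing set* is a collection of binary words of even length $n$ such that every word of length $n$ becomes balanced, that is, gets weight $n/2$, after adding a suitable member of the collection. Knuth [11] observed that the $n$ words $1^i0^{n-i}$, $1\le i\le n$, form such a set. His observation underlies many encoders for balanced codes, which are used to suppress the DC component in recording systems and to control GC-content in DNA storage.

Knuth's words span the whole space, which makes them awkward to combine with linear codes. Mazumdar, Roth, and Vontobel [12] therefore studied balancing sets that are linear subspaces. The dimension of such a subspace is at least $\log n$, and they proved that dimension $\lceil\frac32\log n\rceil$ suffices. Their proof is probabilistic. They also showed that deciding whether given vectors span a balancing set is NP-hard, so there is no evident way to certify a random choice. To the best of our knowledge, no explicit linear balancing set of dimension $O(\log n)$ was known.

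We solve this problem with no loss in the leading constant. For all sufficiently large even $n$, we construct a linear balancing set of dimension at most
$$\frac32\log n+O\left(\log n\cdot\frac{\log\log\log n}{\log\log n}\right).$$
The construction involves no search, and it comes with a deterministic balancing algorithm that runs in time $n^{1+o(1)}$.

The code has two main parts. The first, of dimension $(1+o(1))\log n$, makes the imbalances of certain blocks behave like independent Gaussian variables, whatever the input word is. The second, of dimension $(\frac12+o(1))\log n$, complements whole blocks in regions of geometrically decreasing length. This brings the total imbalance from $O(\sqrt n)$ down to a value small enough to be cancelled bit by bit.

The first part is the delicate one. The standard tool, four-wise independence, costs $2\log n$ dimensions in a linear space. We reduce this to $(1+o(1))\log n$ by using the fact that lines in all directions over a finite field cannot be concentrated on a small set.

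Section II fixes notation and reviews earlier work. Section III constructs the energy-preserving masks, and Section IV shows that nearly Gaussian blocks have a dense Walsh spectrum. Section V combines the two into the balancing set and its algorithm. Section VI treats almost balancing sets, and Section VII summarizes the results.

## II. Definitions, Preliminaries, and Related Work

Logarithms are to base 2, and $\ln$ is the natural logarithm. Throughout, $n$ is sufficiently large and $L=\log n$. We write $\operatorname{avg}$ for a uniform average and $x_+=\max\{x,0\}$. The standard normal density and distribution function are $\varphi$ and $\Phi$. The trace from a field of characteristic 2 to $\mathbb F_2$ is $\operatorname{Tr}$.

For $\mathbf y\in\mathbb F_2^n$ and $R\subseteq[n]=\{1,\dots,n\}$, the *imbalance* of $\mathbf y$ on $R$ is
$$S_R(\mathbf y)=\sum_{i\in R}(-1)^{y_i}.$$

**Definition 1.** Let $n$ be even. A subspace $\mathcal C\subseteq\mathbb F_2^n$ is a **linear balancing set** if for every $\mathbf y\in\mathbb F_2^n$ there is an $\mathbf x\in\mathcal C$ with $S_{[n]}(\mathbf y+\mathbf x)=0$.

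Alon, Bergmann, Coppersmith, and Odlyzko [1] proved that every balancing set has at least $n$ words. Together with [12], this places the least dimension of a linear balancing set between $\log n$ and $\lceil\frac32\log n\rceil$.

Two other lines of work are close to the problem. Bazzi [4] showed that small linear codes with good dual properties have a nearly binomial weight distribution in almost all cosets. Definition 1, however, concerns every coset. Gopalan, Kane, and Meka [8] constructed pseudorandom generators that reproduce the weight distribution under every shift, but they do not provide a linear space.

We use the following standard facts.

- **(F1) Berry–Esseen** [7, Ch. XVI].** There is an absolute constant $C_0$ such that independent mean-zero variables $Z_p$ with total variance $v>0$ satisfy
$$\sup_x\Big|\Pr\Big[\sum_p Z_p\le x\sqrt v\Big]-\Phi(x)\Big|\le C_0v^{-3/2}\sum_p\mathbb E|Z_p|^3 .$$
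- **(F2) Khintchine.** If the uniform signs $\epsilon_i$ are $2k$-wise independent, then $\mathbb E(\sum_i a_i\epsilon_i)^{2k}\le(2k-1)!!\,(\sum_i a_i^2)^k$.
- **(F3) Polynomial evaluation** [10]. If $\tau$ is a uniformly random polynomial of degree less than $2k$ over $\mathbb F_{2^\beta}$, then the bits $\operatorname{Tr}\tau(\alpha)$, $\alpha\in\mathbb F_{2^\beta}$, are uniform and $2k$-wise independent. They depend $\mathbb F_2$-linearly on $\tau$.

## III. Energy-Preserving Masks

Given a partition of the coordinates into *cells*, the *energy* of a word is the sum of its squared cell imbalances. A random word of length $m$ has expected energy $m$. We seek a partition into few cells, and a small linear space of masks, such that any fixed word has energy close to $m$ after adding a random mask. Four-wise independent masks achieve this, as in [3], but there are about $m^2$ of them.

Masks that are linear functions of the position give the correct expected energy. They give no concentration, because the Walsh spectrum of each cell may sit at a single frequency. We therefore read the spectra of different cells along lines in different directions. Subsection III-A analyzes one such step, and Subsection III-B iterates it.

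We fix the parameters
$$d=\lceil L^{1/3}\rceil,\qquad \delta=L^{-5},\qquad K=\Big(\frac{2(d+1)}{\delta}\Big)^{d+1},\qquad \kappa=\Big\lceil\log\frac{dK}{\delta^2}\Big\rceil .$$
Thus $\kappa=O(L^{1/3}\log L)$. Let $F$ be the field with $Q=2^\kappa$ elements, let $U=F^d$, and let $g(z)=(z,z^2,\dots,z^d)\in U$ for $z\in F$. A *density* is a nonnegative function on $U$ with average 1.

### A. Sampling Along Lines

The first lemma is the polynomial argument of Dvir [5], in the probabilistic form of Dvir and Wigderson [6].

**Lemma 1.** Let $f_b$, $b\in U$, be densities, and put $H(s,t)=\operatorname{avg}_b f_b(s+tb)$ for $s\in U$ and $t\in F$. Then
$$\operatorname{avg}_{s,t}\,H(s,t)\,\mathbf 1[H(s,t)>K]\le\delta .$$

*Proof.* Choose $b\in U$ uniformly, then $a\in U$ with probability $f_b(a)/|U|$, and independently a uniform $t\in F$. The point $(a+tb,t)$ has probability mass function $H/Q^{d+1}$. We must show that it lies in $\mathcal B=\{H>K\}$ with probability at most $\delta$.

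We have $|\mathcal B|\le Q^{d+1}/K$. Put $\Delta=\lfloor\delta Q/2\rfloor$. The number of monomials of degree at most $\Delta$ in $d+1$ variables is
$$\binom{\Delta+d+1}{d+1}\ge\frac{(\Delta+1)^{d+1}}{(d+1)!}>\Big(\frac{\delta Q}{2(d+1)}\Big)^{d+1}=\frac{Q^{d+1}}K .$$
Hence some nonzero polynomial $P$ of degree at most $\Delta$ vanishes on $\mathcal B$. Let $P^*$ be its homogeneous part of top degree.

The expression $P^*(b,1)$ is a nonzero polynomial in $b$. By the Schwartz–Zippel lemma, it vanishes with probability at most $\Delta/Q$. It is also the coefficient of $t^{\deg P}$ in $P(a+tb,t)$. So when it does not vanish, $P(a+tb,t)=0$ for at most $\Delta$ values of $t$. The required probability is therefore at most $2\Delta/Q\le\delta$. ∎

Lemma 1 says that $H$ is essentially bounded. One further shift, along the curve $g$ familiar from small-bias constructions [2], makes it essentially constant.

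**Lemma 2.** Let $f_{b,z}$, for $b\in U$ and $z\in F$, be nonnegative functions on $U$ with averages $\bar f_{b,z}$. For uniform $(s,t,w)\in U\times F\times F$,
$$\mathbb E\Big|\operatorname{avg}_{b,z}f_{b,z}\big(s+tb+wg(z)\big)-1\Big|\le3\delta+\operatorname{avg}_{b,z}|\bar f_{b,z}-1| .$$

*Proof.*

*Part 1: Densities.* Suppose that every $\bar f_{b,z}$ equals 1. Put $H_z(s,t)=\operatorname{avg}_bf_{b,z}(s+tb)$. Split it as $H_z=H_z'+H_z''$, where $H_z''=H_z\mathbf 1[H_z>K]$, and let
$$c_z(t)=\operatorname{avg}_sH'_z(s,t)=1-\operatorname{avg}_sH_z''(s,t).$$
The expression inside the absolute value equals
$$\operatorname{avg}_z\big[H'_z(s+wg(z),t)-c_z(t)\big]+\operatorname{avg}_zH_z''(s+wg(z),t)-\operatorname{avg}_z\big(1-c_z(t)\big).\tag{1}$$
The last two averages are nonnegative, and by Lemma 1 each has expectation at most $\delta$.

For the first average, fix $t$ and expand
$$H_z'(s,t)=\sum_{\xi\in U}a_z(\xi)(-1)^{\operatorname{Tr}\langle\xi,s\rangle}.$$
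Then $a_z(0)=c_z(t)$, and $\sum_\xi a_z(\xi)^2=\operatorname{avg}_sH_z'(s,t)^2\le K$. For $\xi\ne0$, the map $z\mapsto\langle\xi,g(z)\rangle$ is a nonconstant polynomial of degree at most $d$, so it takes each value at most $d$ times. By Parseval's identity in $(s,w)$ and the Cauchy–Schwarz inequality, the mean square of the first average is
$$\sum_{\xi\ne0}\sum_{\eta\in F}\Big(\frac1Q\sum_{z:\langle\xi,g(z)\rangle=\eta}a_z(\xi)\Big)^2\le\frac d{Q^2}\sum_z\sum_{\xi\neq0}a_z(\xi)^2\le\frac{dK}Q\le\delta^2 .$$
Thus (1) has expected absolute value at most $3\delta$.

*Part 2: General functions.* Write $f_{b,z}=\bar f_{b,z}\tilde f_{b,z}$, where $\tilde f_{b,z}$ is a density. Each argument $s+tb+wg(z)$ is uniform in $U$. Replacing $f$ by $\tilde f$ therefore changes the expectation by at most $\operatorname{avg}_{b,z}|\bar f_{b,z}-1|$, and Part 1 applies to $\tilde f$. ∎

### B. Construction of the Masks

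We now apply Lemma 2 along a chain of digits. Each digit first supplies the directions for its predecessor and is then transformed itself. Alternating Hadamard transforms with pseudorandom regrouping appears, in a different form, in Indyk's embedding of $\ell_2$ into $\ell_1$ [9]. Here the additional requirement is that the masks form a linear space.

Put
$$D=\lceil L+L/d\rceil,\qquad \beta=\lceil(2d+1)\kappa+L/d\rceil=O(L^{2/3}\log L).$$

**Construction 1.** Let $m\le n$ be a power of two, and let
$$r=\max\Big\{0,\Big\lfloor\frac{\log m-d\kappa}{(d+1)\kappa}\Big\rfloor\Big\}.$$
If $r=0$, the cells are singletons and all masks are zero.

Otherwise, identify the $m$ coordinates with the tuples
$$(u_0,\dots,u_r,\ z_1,\dots,z_r,\ v),\qquad u_j\in U,\ z_j\in F,$$
where $v$ ranges over a set of size $m/Q^{d(r+1)+r}<Q^{d+1}$. A cell is obtained by fixing $(u_r,z_1,\dots,z_r,v)$.

Read the first $r(d+2)\kappa\le D$ bits of a seed $\sigma\in\mathbb F_2^D$ as triples $(s_j,t_j,w_j)\in U\times F\times F$, $1\le j\le r$. The mask $\mathbf c_\sigma$ has, at the coordinate above, the bit
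$$\sum_{j=1}^r\operatorname{Tr}\big\langle s_j+t_ju_j+w_jg(z_j),\ u_{j-1}\big\rangle .\tag{2}$$

**Theorem 3.** Construction 1 has at most $2^\beta$ cells, and the map $\sigma\mapsto\mathbf c_\sigma$ is $\mathbb F_2$-linear. For every $\mathbf y\in\mathbb F_2^m$ and a uniform $\sigma$,
$$\mathbb E\Big|\frac1m\sum_{\text{cells }C}S_C(\mathbf y+\mathbf c_\sigma)^2-1\Big|\le3L^{-4}.$$

*Proof.* There are fewer than $Q^{2d+1+r}\le2^\beta$ cells, and (2) is linear in $\sigma$. If $r=0$, the energy is exactly $m$. Assume that $r\ge1$.

Let $Y_0=(-1)^{\mathbf y}$, viewed as a function on tuples. Write $\mathbf z=(z_1,\dots,z_r)$ and define
$$Y_j(u_j,\dots,u_r,\mathbf z,v)=|U|^{-1/2}\sum_{u\in U}Y_{j-1}(u,u_j,\dots,u_r,\mathbf z,v)\,(-1)^{\operatorname{Tr}\langle s_j+t_ju_j+w_jg(z_j),\,u\rangle}.$$
The function $Y_j$ depends only on the first $j$ triples of the seed. Let $A_j$ be the average of $Y_j^2$ over $u_j,z_1,\dots,z_j$. It is a function of $(u_{j+1},\dots,u_r,z_{j+1},\dots,z_r,v)$. We claim that, at every such argument,
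$$\mathbb E|A_j-1|\le3j\delta.\tag{3}$$

For $j=0$ we have $A_0=1$. For $j\ge1$, fix the argument of $A_j$ and the first $j-1$ triples. Setting $u_j=b$ and $z_j=z$, define
$$f_{b,z}(\xi)=\operatorname{avg}_{z_1,\dots,z_{j-1}}\Big(|U|^{-1/2}\sum_{u\in U}Y_{j-1}(u,b,u_{j+1},\dots,u_r,\mathbf z,v)(-1)^{\operatorname{Tr}\langle\xi,u\rangle}\Big)^2 .$$
Then
$$A_j=\operatorname{avg}_{b,z}f_{b,z}\big(s_j+t_jb+w_jg(z)\big).$$
By Parseval's identity, $\bar f_{b,z}$ is the value of $A_{j-1}$ at $u_j=b$, $z_j=z$, and the fixed argument. Apply Lemma 2 to the $j$-th triple and then average over the earlier triples. This proves (3) by induction.

Finally, each cell has $|U|^r$ coordinates, and its imbalance is $|U|^{r/2}Y_r$. The energy therefore equals $m\cdot\operatorname{avg}_vA_r(v)$. The theorem follows from (3), since $3r\delta\le3L^{-4}$. ∎

## IV. Dense Walsh Spectra

Suppose that a region consists of $N=2^h$ blocks, and that we may complement the blocks according to any Hadamard codeword. The attainable imbalances of the region are then the Walsh coefficients of the vector of block imbalances. We need these coefficients to approximate every target of typical size.

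Put $\rho=2^{h-\lceil3\log h\rceil}$, so that $N/\rho\ge h^3$. For a real vector $X$ indexed by $\mathbb F_2^h$, let
$$\widehat X(\xi)=N^{-1/2}\sum_i(-1)^{\langle\xi,i\rangle}X_i .$$

**Definition 2.** The vector $X$ has a **dense spectrum** if for every $x\in[-3,3]$ there is a $\xi$ with $|\widehat X(\xi)-x|\le3/\rho$.

A Gaussian vector has a dense spectrum with overwhelming probability. Our blocks will be only approximately Gaussian, and an additive approximation error would be too large for a union bound over the regions. We use instead the following comparison, which is proved in the Appendix.

**Proposition 4.** Let $\gamma$ be a probability distribution with full support on a countable set $\Omega$, and let $M\ge e$. Let $\mu_1,\dots,\mu_N$ be nonnegative measures on $\Omega$ satisfying
$$\mu_i\le M\gamma\quad\text{and}\quad\sum_{a\in\Omega}(\mu_i(a)-\gamma(a))_+\le\frac1{2eN}.$$
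Then every $\mathcal E\subseteq\Omega^N$ satisfies
$$(\mu_1\times\dots\times\mu_N)(\mathcal E)\le e\cdot\gamma^N(\mathcal E)^{1/(1+\ln M)} .$$

**Lemma 5.** Fix a constant $C$, and let $1\le\lambda\le C\sqrt h$. Let $X_i$, $i\in\mathbb F_2^h$, be independent random variables with
$$\sup_x|\Pr[X_i\le x]-\Phi(x)|\le CN^{-4}.$$
For large $h$, the probability that $\max_i|X_i|\le\lambda$ while $X$ does not have a dense spectrum is $2^{-\Omega(h^2)}$.

*Proof.* Put $\theta=N^{-2}$, and let $[X]$ be the vector $X$ with each entry rounded down to a multiple of $\theta$. Rounding changes each Walsh coefficient by at most $\theta\sqrt N\le1/\rho$.

Divide $[-3,3]$ into $6\rho$ intervals of length $1/\rho$. Let $\mathcal E$ be the set of vectors in $(\theta\mathbb Z)^N$ for which one of these intervals is at distance more than $1/\rho$ from every Walsh coefficient. If $[X]\notin\mathcal E$, then $X$ has a dense spectrum.

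*Part 1: The Gaussian case.* Let $G$ have independent standard normal entries, and let $\gamma$ be the law of one rounded entry. The Walsh transform is orthogonal, so $\widehat G$ also has independent standard normal entries. If $[G]\in\mathcal E$, then one of the intervals contains no entry of $\widehat G$. Hence
$$\gamma^N(\mathcal E)\le6\rho\,\big(1-\varphi(3)/\rho\big)^N=2^{-\Omega(h^3)} .$$

*Part 2: Comparison.* For $a\in\theta\mathbb Z$, let
$$\mu_i(a)=\Pr[\,a\le X_i<a+\theta,\ |X_i|\le\lambda\,].$$
This measure is supported on at most $2\lambda/\theta+2$ points. At each of them,
$$\gamma(a)\ge\theta\varphi(\lambda+1)\quad\text{and}\quad\mu_i(a)-\gamma(a)\le2CN^{-4}.$$
It follows that $\mu_i\le M\gamma$ for $M=1/(\theta\varphi(\lambda+1))$, and $\ln M=O(h)$. Moreover,
$$\sum_a(\mu_i(a)-\gamma(a))_+=O(\lambda N^{-2})\le\frac1{2eN}.$$
Proposition 4 now bounds the required probability by $e\cdot2^{-\Omega(h^3)/O(h)}=2^{-\Omega(h^2)}$. ∎

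## V. Linear Balancing Sets

### A. Construction and Dimension Analysis

Let $n$ be even, and set
$$h=\Big\lfloor\frac{\log L}{30}\Big\rfloor,\qquad k=\lceil3\log L\rceil,$$
with $N$ and $\rho$ as in Section IV. In particular, $N\le L^{1/30}$.

Let $m_0$ be the power of two in $(n/4,n/2]$, and put $m_j=m_0\rho^{-2j}$. Let $J$ be the least index with $m_J<N^9$. Partition $[n]$ into the following intervals:

- *regions* $R_0,\dots,R_{J-1}$, with $|R_j|=m_j$;
- a *tail* $Z$, with $|Z|=3N^5$;
- a *remainder* $R_*$.

This is possible because $\sum_jm_j\le2n/3$. Note that $|R_*|\le n-m_0<3m_0$.

Divide each region into $N$ equal *blocks*, indexed by $\mathbb F_2^h$. Divide each block into $N^8$ equal *pieces*, and number the pieces of each region from 1 to $N^9$. The length of a piece is a power of two, so Construction 1 divides it into cells. Label the cells of each piece by distinct elements of $\mathbb F_{2^\beta}$. Label the coordinates $i\in R_*$ by distinct vectors $a_i\in\mathbb F_2^D$.

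**Construction 2.** The code $\mathcal C_n$ is spanned by the following words, each of which is zero wherever it is not specified.

1. For $\sigma\in\mathbb F_2^D$, the word $\mathbf a_\sigma$. On every piece it is the mask of Construction 1 with seed $\sigma$. At $i\in R_*$ it equals $\langle a_i,\sigma\rangle$.
2. For a tuple $\tau=(\tau_1,\dots,\tau_{N^9})$ of polynomials of degree less than $2k$ over $\mathbb F_{2^\beta}$, the word $\mathbf b_\tau$. In every region, it has the constant value $\operatorname{Tr}\tau_p(\alpha)$ on cell $\alpha$ of piece $p$.
3. For $0\le j<J$ and $\xi\in\mathbb F_2^h$, the word $\mathbf w_{j,\xi}$. It has the constant value $\langle\xi,i\rangle$ on block $i$ of $R_j$.
4. All words supported on $Z$.

All regions share the same seeds $\sigma$ and $\tau$. This is what keeps the dimension logarithmic.

**Lemma 6.** $\dim\mathcal C_n\le\frac32L+O(L\log\log L/\log L)$.

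*Proof.* The words $\mathbf a_\sigma$, $\mathbf b_\tau$, and $\mathbf w_{j,\xi}$ are linear in $\sigma$, $\tau$, and $\xi$, respectively. Therefore
$$\dim\mathcal C_n\le D+2k\beta N^9+Jh+3N^5 .$$
Here $D=L+O(L^{2/3})$ and $2k\beta N^9+3N^5=O(L^{29/30}\log^2L)$. Since $J\le1+L/(2\log\rho)$, we also have
$$Jh\le h+\frac L2\Big(1+O\Big(\frac{\log h}h\Big)\Big).$$
The lemma follows from $h=\Theta(\log L)$. ∎

### B. Balancing Algorithm

**Algorithm 1: Balancing with $\mathcal C_n$.** The input is $\mathbf y\in\mathbb F_2^n$. For each pair $(\sigma,\tau)$, perform the following trial.

1. Set $\mathbf x=\mathbf a_\sigma+\mathbf b_\tau$ and $T_0=S_{R_*}(\mathbf y+\mathbf x)$.
2. For $j=0,\dots,J-1$:
   - choose $\xi$ minimizing $|T_j+S_{R_j}(\mathbf y+\mathbf x+\mathbf w_{j,\xi})|$;
   - add $\mathbf w_{j,\xi}$ to $\mathbf x$;
   - set $T_{j+1}=T_j+S_{R_j}(\mathbf y+\mathbf x)$.
3. If $|T_J|\le|Z|$, change $\mathbf x$ on $Z$ so that $S_Z(\mathbf y+\mathbf x)=-T_J$, and return $\mathbf x$.

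Step 3 can be carried out because $T_J\equiv n-|Z|\equiv|Z|\pmod2$. Any returned word belongs to $\mathcal C_n$ and balances $\mathbf y$. It remains to show that some trial succeeds.

**Lemma 7.** For every $\mathbf y\in\mathbb F_2^n$, the trial with a uniformly random pair $(\sigma,\tau)$ succeeds with probability at least $2/3-o(1)$, uniformly in $\mathbf y$.

*Proof.*

*Part 1: The choice of $\sigma$.* The labels $a_i$ are distinct, so $\mathbb E\,T_0^2=|R_*|<3m_0$. Hence, with probability at least $2/3$,
$$|T_0|\le3\sqrt{m_0}.\tag{4}$$

Call a piece *regular* if the energy of $\mathbf y+\mathbf a_\sigma$ on it, divided by its length, lies within $1/L$ of 1. By Theorem 3 and Markov's inequality, a given piece is irregular with probability at most $3L^{-3}$. There are $JN^9\le L^2$ pieces. So with probability at least $2/3-3/L$, inequality (4) holds and all pieces are regular. Fix such a $\sigma$.

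*Part 2: The choice of $\tau$.* Fix a region $R_j$. Let $X_i$ be the imbalance of $\mathbf y+\mathbf a_\sigma+\mathbf b_\tau$ on block $i$, divided by $\sqrt{m_j/N}$. Different pieces of the region use independent polynomials. Thus the $X_i$ are independent, and each is a sum of $N^8$ independent contributions $Z_p$, one for each piece of its block.

By (F3), $Z_p$ is a sum of fixed normalized cell imbalances with $2k$-wise independent signs. By regularity and (F2),
$$\mathbb EZ_p=0,\qquad |N^8\,\mathbb EZ_p^2-1|\le\frac1L,\qquad\mathbb E|Z_p|^3\le(\mathbb EZ_p^4)^{3/4}=O(N^{-12}).$$
The variance of $X_i$ is therefore within $1/L\le N^{-4}$ of 1, and (F1) gives
$$\sup_x|\Pr[X_i\le x]-\Phi(x)|=O(N^{-4}).$$

The cell signs of an entire block are also $2k$-wise independent. By (F2), $\mathbb EX_i^{2k}\le(4k)^k$. With $\lambda=\sqrt{8k}=O(\sqrt h)$, we obtain
$$\Pr[|X_i|>\lambda]\le2^{-k}\le L^{-3}.$$
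By Lemma 5, the vector $X$ fails to have a dense spectrum with probability at most $NL^{-3}+2^{-\Omega(h^2)}$. There are $J\le L$ regions, and $h=\Theta(\log L)$. A union bound, which needs no independence between regions, shows that all regions have dense spectra with probability $1-o(1)$.

*Part 3: The greedy steps.* Suppose that (4) holds and that all regions have dense spectra. We show by induction that $|T_j|\le3\sqrt{m_j}$.

The steps before step $j$ do not alter $R_j$. With $X$ the vector of that region,
$$S_{R_j}(\mathbf y+\mathbf x+\mathbf w_{j,\xi})=\sqrt{m_j}\,\widehat X(\xi).$$
Apply Definition 2 to the point $-T_j/\sqrt{m_j}\in[-3,3]$. This gives
$$|T_{j+1}|\le3\sqrt{m_j}/\rho=3\sqrt{m_{j+1}}.$$
In particular, $|T_J|<3N^{9/2}\le|Z|$, and the trial succeeds. ∎

We can now state the main result. Running times refer to a random-access machine.

**Theorem 8.** For every sufficiently large even $n$, the code $\mathcal C_n$ is a linear balancing set with
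$$\dim\mathcal C_n\le\frac32\log n+O\left(\log n\cdot\frac{\log\log\log n}{\log\log n}\right).$$
It has a generator matrix whose entries are computable deterministically in time $(\log n)^{O(1)}$. Given $\mathbf y$, a word $\mathbf x\in\mathcal C_n$ that balances $\mathbf y$ can be found deterministically in time $n^{1+o(1)}$, or with zero error in expected time $n(\log n)^{O(1)}$.

*Proof.* The balancing property follows from Lemma 7, and the dimension bound from Lemma 6.

For the rows of the matrix, let $\sigma$, $\tau$, and $\xi$ run over bases, and add the unit vectors on $Z$. Linear dependencies among these rows do no harm. Take all labels to be binary representations of indices. An entry is then computed by locating its coordinate in the partition and performing $(\log n)^{O(1)}$ operations in $\mathbb F_{2^\kappa}$ or $\mathbb F_{2^\beta}$. These fields are available because an irreducible binary polynomial of a given degree can be found deterministically in time polynomial in that degree [13].

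A single trial takes time $n(\log n)^{O(1)}$. Repeating it with random seeds gives the expected running time, by Lemma 7.

For the deterministic algorithm, we first tabulate the imbalance of $\mathbf y+\mathbf a_\sigma$ on each cell and on $R_*$, for all $\sigma$.

- For $R_*$, this is one fast Walsh transform of length $2^D=n^{1+o(1)}$.
- For a cell, fix the values $(t_j,w_j)_{j\le r}$, for which there are $Q^{2r}\le2^{2L/d}=n^{o(1)}$ choices. By (2), the imbalance as a function of $(s_1,\dots,s_r)$ is a Walsh transform whose length is the size of the cell.

There are at most $JN^92^\beta=n^{o(1)}$ cells, so all the tables are obtained in time $n^{1+o(1)}$. The words $\mathbf b_\tau$ and $\mathbf w_{j,\xi}$ are constant on cells, so a trial can be evaluated from the tables in time $n^{o(1)}$. There are $2^{D+2k\beta N^9}=n^{1+o(1)}$ trials, and only one successful word has to be written out. ∎

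## VI. Almost Balancing Sets

A code is *$\ell$-almost balancing* if each of its cosets contains a word whose weight differs from $n/2$ by at most $\ell$. This relaxation was also treated probabilistically in [12]. Stopping Algorithm 1 early gives an explicit construction.

**Corollary 9.** For $1\le\ell\le\sqrt n$, there is an explicit linear $\ell$-almost balancing set of dimension at most $(\frac32+o(1))\log n-\log\ell$, with the running times of Theorem 8.

*Proof.* Let $J'$ be the least positive integer with $3\sqrt{m_{J'}}\le2\ell$. If $J'>J$, then $\ell<\frac32N^{9/2}$. In this case $\log\ell=o(L)$, and $\mathcal C_n$ suffices.

Otherwise, keep only the regions $R_0,\dots,R_{J'-1}$, and place all other coordinates in $R_*$. We still have $|R_*|<3m_0$. The proof of Lemma 7 then yields a total imbalance of absolute value at most $3\sqrt{m_{J'}}\le2\ell$.

The minimality of $J'$ gives $\rho^{J'-1}\le2\sqrt n/\ell$. The term $Jh$ in Lemma 6 is thus replaced by $J'h\le L/2-\log\ell+o(L)$. ∎

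## VII. Conclusion

We have constructed linear balancing sets that attain the probabilistic bound of [12] to first order and can be used in almost linear time. Table I compares the results.

**Table I. Dimension of linear balancing sets of length $n$**

| Result | Dimension | Type |
|---|---|---|
| [1] | at least $\log n$ | lower bound |
| [12] | $\lceil\frac32\log n\rceil$ | probabilistic |
| Theorem 8 | $(\frac32+o(1))\log n$ | explicit |
| Corollary 9 | $(\frac32+o(1))\log n-\log\ell$ | explicit, $\ell$-almost balancing |

The construction is asymptotic, and its parameters are not intended for practical lengths. We do not determine the least possible dimension. In addition, $\mathcal C_n$ contains words of small weight. An explicit construction with both logarithmic dimension and large minimum distance remains an open problem.

## Appendix

*Proof of Proposition 4.* Let $p=1+1/\ln M\le2$. On $[1,M]$, the derivative of $x^p$ is at most $pM^{p-1}\le2e$. Hence
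$$x^p\le1+2e(x-1)_+\qquad\text{for }0\le x\le M.$$
Taking $x=\mu_i(a)/\gamma(a)$ and summing against $\gamma$, we get
$$\sum_a\gamma(a)\Big(\frac{\mu_i(a)}{\gamma(a)}\Big)^p\le1+2e\sum_a(\mu_i(a)-\gamma(a))_+\le1+\frac1N .$$
Hölder's inequality with respect to $\gamma^N$ now gives
$$(\mu_1\times\dots\times\mu_N)(\mathcal E)\le\gamma^N(\mathcal E)^{1-1/p}\Big(1+\frac1N\Big)^{N/p}\le e\cdot\gamma^N(\mathcal E)^{1/(1+\ln M)}.\qquad∎$$
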